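# Tight Polynomial Bounds for Loop Programs: A Short Proof of PSPACE-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Amram and Hamilton proved that tight asymptotic bounds on the polynomially bounded variables of a non-deterministic loop program can be computed in polynomial space, and that the problem is PSPACE-hard. Their proof passes through three analysis algorithms and rests on a long earlier paper. We give a short proof that starts from the semantics of the language. We attach to each program a set of polynomial maps, with exact coefficients, which an interpreter can evaluate in small space. Each of these maps is attainable, and finitely many of them bound all executions. The univariate and multivariate results both follow. As a by-product, we show that the degree of a tight bound has polynomially many bits.

## 1. Introduction

A bound analyzer reads a program and reports how large its variables can become, as a function of the input. For general programs no analyzer can always be precise, but for a weak language this may be possible. We study a language with addition, multiplication, non-deterministic choice and bounded loops.

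Ben-Amram, Jones and Kristiansen [BJK08] showed how to recognize, in polynomial time, the variables of such a program that are polynomially bounded. Ben-Amram and Hamilton showed that tight bounds for these variables are computable [BH20]. They later showed that polynomial space suffices and that the problem is PSPACE-hard [BH21].

The proof in [BH21] is a chain of comparisons. A polynomial-space interpreter is compared with a closure algorithm, which is compared with the algorithm of [BH20], whose correctness is the subject of that paper. Multivariate bounds are then reached through univariate ones. We replace the whole chain, including [BH20], by a direct argument with three main features.

* **We keep the coefficients.** The set of polynomial maps attached to a program is then infinite, which is harmless because it is never stored. Inequalities between maps become exact, and lower bounds follow by unrolling loops.
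* **We generalize one variable at a time.** Our rule for summarizing many iterations is exactly the step that the interpreter performs, so there are no algorithms to compare.
* **The upper bound reduces to one lemma.** It says that a long product of triangular maps is dominated by a product of bounded length.

Besides Savitch's theorem and elementary convexity, the proof uses Simon's factorization forest theorem, on which the earlier proof also depends, and the PSPACE-hardness of automata intersection. It uses no result of [BH20] or [BH21]. It does use many of their ideas, which are listed in Section 10.

## 2. Preliminaries

### 2.1. The core language

Commands over the variables $X_1,\dots,X_n$ are given by

$$C ::= \texttt{skip} \mid X_i:=X_j \mid X_i:=X_j+X_k \mid X_i:=X_j*X_k \mid C;C \mid \texttt{choose }C\texttt{ or }C \mid \texttt{loop }X_\ell\,\{C\}.$$

A state is a vector $\mathbf x\in\mathbb N^n$. Vectors are compared component-wise, $\mathbf 1=\langle1,\dots,1\rangle$, and $[n]=\{1,\dots,n\}$. The command `choose` runs either branch. A loop runs its body any number of times from $0$ up to the value of $X_\ell$, and the body does not assign to $X_\ell$.

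We write $\mathbf x[\![C]\!]\mathbf y$ if some execution of $C$ leads from $\mathbf x$ to $\mathbf y$. The variable $X_j$ is *polynomially bounded* if $y_j$ is always at most a fixed polynomial in $\mathbf x$.

We use two evident facts freely. First, in an execution from $\mathbf x\ge z\mathbf 1$, where $z\ge1$, all values remain at least $z$. Second, an execution from $\mathbf x$ can be *replayed*, with the same choices, from any $\mathbf x'\ge\mathbf x$, and no value becomes smaller.

### 2.2. Multi-polynomials

A *multi-polynomial* (MP) is a tuple $p=\langle p[1],\dots,p[n]\rangle$ of polynomials in $\mathbb N[x_1,\dots,x_n]$ without constant terms. Components may be zero. Between polynomials or MPs, $\le$ is the **coefficient-wise** order.

We write $p(a)$ for the value of $p$ at a tuple $a$, which may itself be an MP. The product $pq=q(p)$ means "first $p$, then $q$", and is monotone in both factors. A word $w$ over a set of MPs has a length $|w|$ and also denotes the product of its letters. The empty word denotes the identity MP.

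For $D\subseteq[n]$, let $\pi_D$ be the MP with $\pi_D[j]=x_j$ for $j\in D$ and $\pi_D[j]=0$ otherwise. We say that $p$ *keeps* $D$ if $p\ge\pi_D$. Applying such an MP never decreases a component in $D$.

A *$\tau$-MP* is defined like an MP, but with coefficients in $\mathbb N[\tau]$. The parameter $\tau$ stands for a number of iterations and is unaffected by composition. We write $P\langle t\rangle$ for the result of substituting $t$ for $\tau$ in $P$.

### 2.3. Factorization forests

**Theorem 2.1** (Simon [Sim90]; see [Kuf07] for a short proof). *Let $\varphi$ be a morphism from $\Sigma^+$ to a finite semigroup. Put $U_0=\Sigma$ and*

$$U_{h+1}=U_h\ \cup\ U_hU_h\ \cup\bigcup_{e=ee}\big(U_h\cap\varphi^{-1}(e)\big)^+ .$$

*Then $U_h=\Sigma^+$ for some $h$.*

## 3. Formal Statement of the Results

**Definition 3.1.** Let $C$ be a command and $J\subseteq[n]$.

A tuple of functions $(f_j)_{j\in J}$ is *attainable* if there are $\varepsilon>0$ and an integer $K\ge1$ such that, from every $\mathbf x\ge K\mathbf 1$, some execution ends with $y_j\ge\varepsilon f_j(\mathbf x)$ for all $j\in J$.

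For $\mathbf u\in\mathbb N^n$, write $z^{\mathbf u}=\langle z^{u_1},\dots,z^{u_n}\rangle$. A degree vector $\mathbf e\in\mathbb N^J$ is *attainable from* $\mathbf u$ if there are such $\varepsilon$ and $K$ so that, for all large $z$, some execution from $Kz^{\mathbf u}$ ends with $y_j\ge\varepsilon z^{e_j}$ for all $j\in J$.

In the second definition, the factor $K$ expresses the convention of [BH21] that an input of degree $0$ is a possibly large constant. If all $u_i$ are positive it makes no difference, as one sees by replacing $z$ with $\lfloor z/K\rfloor$.

**Theorem 3.2** (Ben-Amram and Hamilton). *Let $J$ index polynomially bounded variables of $C$. Let $d_{\max}$ be the highest degree of a monomial that is attainable for one of them. Numbers are given in binary.*

1. (Univariate bounds.) *Whether $\mathbf e$ is attainable from $\mathbf u$ can be decided in polynomial space. The attainable vectors with entries up to a given $d$ can be listed in polynomial space.*
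2. (Hardness.) *The decision problem is PSPACE-hard, even for one queried variable, a single loop, $\mathbf u=\mathbf 1$ and a degree given in unary. The problem in (4) is also PSPACE-hard.*
3. (Generating multivariate bounds.) *There are a finite set $\mathcal M$ of attainable $J$-tuples, whose entries are monomials or zero, and a constant $c$, such that*
$$\mathbf x[\![C]\!]\mathbf y\ \Longrightarrow\ \exists m\in\mathcal M\ \forall j\in J:\ y_j\le c\,m_j(\mathbf x).$$
*The set $\mathcal M$ can be listed in space polynomial in $|C|+\log d_{\max}$. With exponents truncated at a given $d$, it can be listed in space polynomial in $|C|+\log d$.*
4. (Checking multivariate bounds.) *Whether a given monomial is attainable for $X_j$, where $j\in J$, can be decided in space polynomial in the input size and $\log d_{\max}$.*

As in [BH21], the test of [BJK08] tells us to which variables the theorem applies. Our proof does not use that test. It shows that any other variable attains every degree from every $\mathbf u\ge\mathbf 1$.

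## 4. The Symbolic Semantics

Suppose that a sequence of iterations $v$ keeps $D$, and let $i\in D$. Whatever $v$ adds to $X_i$ out of the other variables in $D$ will be added again each time $v$ is repeated. The following operation records this.

**Definition 4.1.** If the MP $v$ keeps $D$ and $i\in D$, the *generalization* $\mathrm{gen}(v,D,i)$ is the $\tau$-MP that agrees with $\pi_D$ except in component $i$, which is

$$x_i+\tau\cdot v[i]\big(\pi_{D\setminus\{i\}}\big).$$

For a set $\Sigma$ of MPs, $\Sigma^\sharp$ is the set of all finite products whose factors are members of $\Sigma$ or generalizations of words over $\Sigma$.

**Definition 4.2.** The set of MPs $A(C)$ is defined as follows. For `skip` or an assignment, its only member is the MP that the command computes. Otherwise,

$$\begin{aligned}
A(C_1;C_2)&=A(C_1)\,A(C_2),\\
A(\texttt{choose }C_1\texttt{ or }C_2)&=A(C_1)\cup A(C_2),\\
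A(\texttt{loop }X_\ell\,\{C\})&=\{P\langle x_\ell\rangle : P\in A(C)^\sharp\}.
\end{aligned}$$

For example, the body of $\texttt{loop }X_3\,\{X_1:=X_1+X_2\}$ keeps $D=\{1,2,3\}$. Generalizing it with $i=1$ gives $\langle x_1+\tau x_2,\,x_2,\,x_3\rangle$, and hence the MP $\langle x_1+x_3x_2,\,x_2,\,x_3\rangle$.

**Theorem 4.3.** *For every command $C$:*

1. (Soundness.) *Every $p\in A(C)$ is attainable.*
2. (Completeness.) *There is a finite $B\subseteq A(C)$ such that, whenever $\mathbf x[\![C]\!]\mathbf y$, some $p\in B$ satisfies $y_j\le p[j](\mathbf x)$ for all polynomially bounded $X_j$.*

We prove this in Section 6, after presenting the algorithm.

## 5. The Polynomial-Space Algorithm

The algorithm guesses a member of $A(C)$ and evaluates it without writing it down. To check that a word keeps $D$, it uses the Boolean matrix $\lambda(p)$, whose entry $(j,i)$ is $1$ when $p[i]\ge x_j$. Since there are no constant terms, $\lambda(pq)=\lambda(p)\lambda(q)$.

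Let $S$ be a commutative semiring and $a\in S^n$. The non-deterministic procedure $\mathrm{Eval}(C,a)$ returns a vector and a matrix.

* For `skip` or an assignment, with MP $p$, it returns $(p(a),\lambda(p))$.
* For a choice, it evaluates either branch.
* For $C_1;C_2$, it evaluates $C_2$ on the vector returned for $C_1$ and multiplies the two matrices.
* For $\texttt{loop }X_\ell\,\{C\}$, it runs the following code.

```
t := a[ℓ];  M := I
repeat any number of times, choosing (1) or (2):
  (1) (a,N) := Eval(C,a);  M := M·N
  (2) guess D and i ∈ D
      b := π_{D∖{i}}(a);  N := I
      repeat any number of times: { (b,N') := Eval(C,b);  N := N·N' }
      fail unless N[j,j] = 1 for all j ∈ D
      a := π_D(a);  a[i] := a[i] + t·b[i];  M := M·λ(π_D)
return (a,M)
```

**Lemma 5.1.** *The possible results of $\mathrm{Eval}(C,a)$ are exactly the pairs $(p(a),\lambda(p))$ with $p\in A(C)$. The procedure stores $O(n|C|)$ elements of $S$ and polynomially many further bits.*

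*Proof.* We use induction on $C$, where only loops need comment. Step (1) applies an arbitrary member of $A(C)$. Step (2) applies an arbitrary generalization of a word over $A(C)$, with $\tau=t$.

For the matrix, every monomial containing $\tau$ also contains some $x_j$, so $\lambda(P\langle x_\ell\rangle)=\lambda(P\langle0\rangle)$. Moreover $\mathrm{gen}(v,D,i)\langle0\rangle=\pi_D$.

Each active call stores a constant number of vectors and matrices, and the recursion is only as deep as the syntax tree. ∎

By Savitch's theorem [Sav70], we can test deterministically whether a given result is possible, at the cost of squaring the space. Trying all candidates then lists the possible results.

## 6. Correctness of the Symbolic Semantics

### 6.1. Soundness

**Lemma 6.1.** *For each $P\in\Sigma^\sharp$ there are a finite $\Sigma_0\subseteq\Sigma$ and a constant $c$ such that, for every integer $t\ge1$, we have $P\langle t\rangle\le w$ for some word $w$ over $\Sigma_0$ with $|w|\le ct$.*

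*Proof.* It suffices to show that $\mathrm{gen}(v,D,i)\langle t\rangle\le v^t$. All powers of $v$ keep $D$, which settles every component but $i$. Write $v[i]=x_i+g$. Then

$$v^{s+1}[i]-v^s[i]=g(v^s)\ge g(\pi_{D\setminus\{i\}})=v[i](\pi_{D\setminus\{i\}}).$$

Now sum over $0\le s<t$. ∎

**Lemma 6.2.** *Let $p\in A(C)$. The following holds for all sufficiently large integers $K$. If $\mathbf a\in\mathbb N^n$, $\mathbf x\ge K\mathbf a$ and $\mathbf x\ge K\mathbf 1$, then $\mathbf x[\![C]\!]\mathbf y$ for some $\mathbf y\ge Kp(\mathbf a)$.*

*Proof.* We use induction on $C$. The claim is immediate for `skip`, assignments and choice. It passes to sequential composition because $\mathbf y\ge K\mathbf 1$.

For a loop, let $p=P\langle x_\ell\rangle$ and take $\Sigma_0$ and $c$ from Lemma 6.1. Let $K\ge c$ be large enough for every member of $\Sigma_0$. With $t=\max(1,a_\ell)$, we have $p(\mathbf a)\le w(\mathbf a)$ for a word $w$ over $\Sigma_0$ with $|w|\le ct\le x_\ell$. Run one iteration for each letter of $w$, as the induction hypothesis provides. The final state is at least $Kw(\mathbf a)$. ∎

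Given $\mathbf x\ge K\mathbf 1$, take $\mathbf a=\lfloor\mathbf x/K\rfloor\ge\mathbf x/(2K)$. We obtain $\mathbf y\ge(2K)^{-\deg p}\,p(\mathbf x)$, which proves Theorem 4.3(1).

### 6.2. Bounding long products

In this subsection $\Sigma$ is a finite set of MPs with no zero component. We assume that it is *doubling-free*: for every word $v$ over $\Sigma$ and every $i$, the polynomial $v[i]$ has the form $g$ or $x_i+g$, where $x_i$ does not occur in $g$.

Call a set $U$ of words *covered* if there is a finite $F\subseteq\Sigma^\sharp$ such that every $w\in U$ satisfies $w\le P\langle|w|\rangle$ for some $P\in F$. Finite sets are covered. So are the union and the concatenation of two covered sets.

Let $\varphi(w)=\{(j,i): x_j\text{ occurs in }w[i]\}$. As no component is zero, $\varphi$ is a morphism into the finite semigroup of binary relations on $[n]$.

**Lemma 6.3.** *Suppose that $U\subseteq\Sigma^+$ is covered and that $\varphi(U)=\{E\}$, where $EE=E$. Then $U^+$ is covered.*

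*Proof.* The plan is to bound what each factor adds to a variable in terms of the last $n$ factors, and then to reproduce the sum of these increments by a short product.

*Step 1: triangular form.* Let $D=\{i:(i,i)\in E\}$. The relation $E$ is transitive. Suppose that it contains $(i,j)$ and $(j,i)$ with $i\ne j$. Then $i\in D$, so for $u\in U$ we have $u[i]=x_i+g$, with $x_j$ occurring in $g$. Hence $(uu)[i]=x_i+g+g(u)$, with $x_i$ occurring in $g(u)$, which is excluded.

So $E$ is antisymmetric, and we may renumber the variables so that each $u\in U$ has the form

$$u=\pi_D+g,\qquad\text{where } g[i]\text{ involves only }x_1,\dots,x_{i-1}.$$

Consider $w=u_1\cdots u_k$ with factors $u_r=\pi_D+g_r\in U$, and put $t=|w|$. Products of fewer than $n$ factors are covered, so assume $k\ge n$. Let $w_r=u_1\cdots u_r$. For $j\in D$ we have $w_r[j]\le w[j]$.

For $n\le r\le k$, let $W_r=u_{r-n+1}\cdots u_r$ and $t_r=|W_r|$. Fix a finite set $F$ covering $U^n$, and choose $P_r\in F$ with $W_r\le P_r\langle t_r\rangle$. Put $\mathcal P=\{P_n,\dots,P_k\}\subseteq F$.

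*Step 2: one increment.* Let $s_i$ be the MP obtained from $w$ by setting to zero all components outside $D\cap[i-1]$. We claim that

$$g_r[i](w_{r-1})\le W_r[i](s_i)\qquad(i\in[n],\ n\le r\le k).\tag{1}$$

Apply the factors of $W_r$, one at a time, both to $s_i$ and to $w_{r-n}$, and compare the two sequences in a component $j<i$.

If $j\in D$, the first sequence is always at least $w[j]$ and the second is always at most $w[j]$. If $j\notin D$, the component is recomputed at each step from components below $j$. By induction on $j$, the first sequence therefore dominates the second in component $j$ from step $j$ onward.

After $n-1$ steps it dominates in all components below $i$, and the second sequence has reached $w_{r-1}$. Applying the last factor $u_r$ gives (1).

*Step 3: the sum of the increments.* Every $\tau$-MP $P$ satisfies

$$P\langle t_r\rangle\le P\langle1\rangle+\tfrac{t_r}{t}\,P\langle t\rangle,$$

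because $t_r^{\,h}\le(t_r/t)\,t^h$ for $h\ge1$. We have $k\le t$. Also $\sum_r t_r\le nt$, since each factor lies in at most $n$ of the words $W_r$.

For $i\in D$ we have $w[i]=w_n[i]+\sum_{r>n}g_r[i](w_{r-1})$. So (1) yields

$$w[i]\ \le\ w_n[i]+\sum_{P\in\mathcal P}\Big(t\cdot P\langle1\rangle[i](s_i)+n\cdot P\langle t\rangle[i](s_i)\Big).\tag{2}$$

*Step 4: a short product that adds this sum.* For each $P\in F$, fix a word $v_P\ge P\langle1\rangle$, using Lemma 6.1. If $P\in\mathcal P$, then $P\langle t_r\rangle\ge W_r\ge\pi_D$ for some $r$. Thus, for $j\in D$, the coefficient of $x_j$ in $P[j]$ is a non-zero element of $\mathbb N[\tau]$. It follows that $P\langle1\rangle$, $P\langle t\rangle$ and $v_P$ all keep $D$.

For $i\in D$, define the following product, taken in some fixed order:

$$R_i=\prod_{P\in\mathcal P}\big(\mathrm{gen}(v_P,D,i)\;P^{\,n}\big)\ \in\Sigma^\sharp .$$

Let $f$ be one of its factors, $\mathrm{gen}(v_P,D,i)$ or $P$, with $\tau=t$. Since $f$ keeps $D$, we may write $f[i]=x_i+g$. Since $s_i[i]=0$, every MP $a\ge s_i$ satisfies

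$$f(a)\ge s_i\qquad\text{and}\qquad f[i](a)\ge a[i]+g(s_i)=a[i]+f[i](s_i).$$

For the generalization, $f[i](s_i)=t\cdot v_P[i](s_i)\ge t\cdot P\langle1\rangle[i](s_i)$. So applying $R_i\langle t\rangle$ to any $a\ge s_i$ increases component $i$ by at least the sum in (2).

Write $D=\{i_1<\dots<i_m\}$ and let

$$Q=P_n\,R_{i_1}\cdots R_{i_m}\,P_k .$$

Follow this product from left to right, with $\tau=t$. No component in $D$ ever decreases.

* After $P_n$, the current MP is at least $W_n=w_n$.
* By induction over $i\in D$, it is at least $s_i$ just before $R_i$. By (2), its component $i$ is then at least $w[i]$ just after $R_i$.
* Just before $P_k$, it is therefore at least $s_i$ for every $i\in[n]$. For $i\notin D$, (1) gives $Q\langle t\rangle[i]\ge W_k[i](s_i)\ge g_k[i](w_{k-1})=w[i]$.

Hence $w\le Q\langle t\rangle$. As $Q$ is determined by $P_n,P_k\in F$ and $\mathcal P\subseteq F$, only finitely many $Q$ arise. ∎

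**Corollary 6.4.** *The set $\Sigma^*$ is covered.*

*Proof.* By Lemma 6.3 and induction on $h$, each set $U_h$ of Theorem 2.1 is covered. ∎

### 6.3. Completeness

Let $H_{C,j}(z)$ be the largest final value of $X_j$ when $C$ starts from $z\mathbf 1$. Call $j$ *tame* for $C$ if, for some $d$, we have $H_{C,j}(z)\le z^d$ for infinitely many $z$. Polynomially bounded variables are tame.

**Lemma 6.5.** *Let $j$ be tame for $C_1;C_2$. Then $j$ is tame for $C_2$. If $x_i$ occurs in $q[j]$ for some $q\in A(C_2)$, then $i$ is tame for $C_1$.*

*Proof.* From $z\mathbf 1$, the command $C_1$ can reach a state $\mathbf y\ge z\mathbf 1$ with $y_i=H_{C_1,i}(z)$. Replaying $C_2$ from $\mathbf y$ gives $H_{C_1;C_2,\,j}(z)\ge H_{C_2,j}(z)$. For large $z$, soundness gives $H_{C_1;C_2,\,j}(z)\ge\varepsilon\,q[j](\mathbf y)\ge\varepsilon H_{C_1,i}(z)$. ∎

*Proof of Theorem 4.3(2).* By induction on $C$, we construct a finite $B(C)\subseteq A(C)$ that gives the required bound for all *tame* $j$, and whose members have $p[j]\ne0$ for these $j$.

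For `skip` and assignments take $A(C)$. For a choice take $B(C_1)\cup B(C_2)$. For $C_1;C_2$ take $B(C_1)B(C_2)$, which works by Lemma 6.5.

Let $L=\texttt{loop }X_\ell\,\{C\}$, and let $T$ be the set of indices tame for $L$. An execution of $L;C$ from $z\mathbf 1$ can be replayed as an execution of $L$ from $(z+1)\mathbf 1$. So every $j\in T$ is tame for $L;C$. By Lemma 6.5, it is tame for $C$, and for $q\in A(C)$ the polynomial $q[j]$ involves only variables indexed by $T$. We may therefore restrict the members of $B(C)$ to $T$. This gives a finite set $\Sigma$ of MPs in $|T|$ variables, with no zero component.

The set $\Sigma$ is doubling-free. Otherwise, for some word $v$ and some $i\in T$, either $v[i]\ge2x_i$ or $x_i$ occurs in a non-linear monomial of $v[i]$. Then $v$ maps states whose entries are all at least $2$ to states of the same kind, and at least doubles entry $i$. Applying Lemma 6.2 to each letter gives $H_{L,i}(z)\ge2^{\lfloor z/|v|\rfloor}$ for all large $z$, contrary to $i\in T$.

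By Corollary 6.4, some finite $F\subseteq\Sigma^\sharp$ covers $\Sigma^*$. Discard the members that are not used for any word; the others have no zero component. Each is the restriction to $T$ of some $P\in A(C)^\sharp$, built by the same expression. Let $B(L)$ consist of the corresponding MPs $P\langle x_\ell\rangle$.

Suppose that $\mathbf x[\![L]\!]\mathbf y$ in $t\le x_\ell$ iterations. The induction hypothesis gives a word $w\in\Sigma^t$ that bounds the result on $T$. For one of the chosen $P$ and all $j\in T$,

$$y_j\le w[j](\mathbf x)\le P\langle t\rangle[j](\mathbf x)\le P\langle x_\ell\rangle[j](\mathbf x).\qquad∎$$

In particular, tame variables are polynomially bounded. This justifies the remark after Theorem 3.2.

## 7. PSPACE-Completeness of Univariate Bound Analysis

*Proof of Theorem 3.2(1).* The vector $\mathbf e$ is attainable from $\mathbf u$ if and only if some $p\in A(C)$ has $\deg_z p[j](z^{\mathbf u})\ge e_j$ for all $j\in J$. Sufficiency follows from soundness. Necessity follows from completeness, since one member of the finite set $B$ must serve for infinitely many $z$.

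Let $d$ bound the entries of $\mathbf e$. Take $S=\{-\infty,0,\dots,d\}$, with sum $\max(a,b)$ and product $\min(d,a+b)$. The map $f\mapsto\min(d,\deg f)$ is a semiring morphism from $\mathbb N[z]$ to $S$.

Run Eval over $S$ on the vector $\mathbf u$, truncated at $d$. By Lemma 5.1 it uses polynomial space, and it returns exactly the truncated degree vectors of the tuples $p(z^{\mathbf u})$ with $p\in A(C)$. Each run thus generates simultaneous attainable bounds, and $\mathbf e$ is attainable exactly when some result is at least $\mathbf e$ on $J$. To list the attainable vectors, test each in turn. ∎

*Proof of Theorem 3.2(2).* It is PSPACE-hard to decide whether $k$ given deterministic finite automata accept a common word [Koz77]. Take their state sets to be disjoint, with joint transition function $\delta$. Our program has variables $Z$ and $R$, and variables $Y_q,Y'_q$ for each state $q$. It has three parts.

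1. Set $Y_q:=Z*Z$ for accepting states $q$, and $Y_q:=Z$ for the others.
2. In a loop bounded by $Z$, choose a letter $\sigma$, set $Y'_q:=Y_{\delta(q,\sigma)}$ for all $q$, and then set $Y_q:=Y'_q$ for all $q$.
3. Set $R$ to the product of the $Y_q$ over the $k$ initial states.

Let $z$ be the value of $Z$. After the choices $\sigma_1,\dots,\sigma_t$, the variable $Y_q$ holds $z^2$ if $\sigma_t\cdots\sigma_1$ is accepted from $q$, and $z$ otherwise. If there is a common word, then $R$ can reach $z^{2k}$ for all large $z$. If there is none, then $R\le z^{2k-1}$ always. Since $R$ depends on $Z$ alone, the reduction serves both decision problems. ∎

## 8. Multivariate Bounds

### 8.1. Generating bounds

*Proof of Theorem 3.2(3).* Run Eval from $\langle x_1,\dots,x_n\rangle$, with one change: each addition of two values returns one of its operands, non-deterministically. Every value is then a monomial or zero. Let $\mathcal M$ be the set of resulting vectors, restricted to $J$.

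Eval never tests a value. So we may compare such a run with the exact run over $\mathbb N[x_1,\dots,x_n]$ that makes the same guesses and returns some $p\in A(C)$. Each non-zero value in the modified run is a monomial of the corresponding exact value. By soundness, the members of $\mathcal M$ are attainable. Their degrees are thus at most $d_{\max}$, and $\mathcal M$ is finite.

Given $\mathbf x[\![C]\!]\mathbf y$, take $p\in B$ from Theorem 4.3(2). Follow a run for $p$, and let each addition return the operand that is larger at $\mathbf x$. By induction along the run, each value, evaluated at $\mathbf x$, equals the maximum at $\mathbf x$ of the monomials of the exact value, or zero if there are none. The result $m$ therefore satisfies

$$y_j\le p[j](\mathbf x)\le p[j](\mathbf 1)\,m_j(\mathbf x).$$

As $B$ is finite, this gives the constant $c$.

Truncating exponents at $d$ after every operation gives the same result as truncating them at the end. It reduces each value to $O(n\log(d+2))$ bits, so the space bound follows as in Section 5.

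For $d=d_{\max}$, truncation leaves $\mathcal M$ unchanged. By Theorem 4.3, $d_{\max}$ is the largest degree of any $p[j]$ with $p\in A(C)$ and $j\in J$. It can therefore be found by part (1) with $\mathbf u=\mathbf 1$, trying the degrees $1,2,\dots$ in turn. ∎

### 8.2. Checking bounds

*Proof of Theorem 3.2(4).* Take $J=\{j\}$, and let $V\subseteq\mathbb N^n$ be the set of exponent vectors of the monomials in $\mathcal M$. We claim that $\mathbf x^{\mathbf d}=x_1^{d_1}\cdots x_n^{d_n}$ is attainable if and only if $\mathbf d$ is at most some convex combination of members of $V$.

If it is, then $\mathbf x^{\mathbf d}\le\max_{\mathbf e\in V}\mathbf x^{\mathbf e}$ for $\mathbf x\ge\mathbf 1$, as one sees by taking logarithms. The maximum of finitely many attainable functions is attainable.

If it is not, a hyperplane strictly separates $\mathbf d$ from the closed convex set $\operatorname{conv}(V)-\mathbb R_{\ge0}^n$. So some $\mathbf u\ge\mathbf 0$ has $\mathbf u\cdot\mathbf d>\mathbf u\cdot\mathbf e$ for all $\mathbf e\in V$. These are finitely many strict inequalities, so we may take $\mathbf u$ integral. For any fixed $K$, on the inputs $Kz^{\mathbf u}$ the monomial $\mathbf x^{\mathbf d}$ outgrows the upper bound of part (3). It is therefore not attainable.

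By Carathéodory's theorem, a convex combination in $\mathbb R^n$ needs at most $n+1$ points. The algorithm generates $n+1$ members of $V$ non-deterministically and tests the condition by linear programming, in polynomial time (see [Sch86] for both facts). Savitch's theorem completes the proof. ∎

## 9. An Extension: Bounding the Degree

The proof of Theorem 3.2 is complete. We add a result that makes parts (3) and (4) polynomial in the input size alone. It confirms, in the form $2^{\mathrm{poly}(|C|)}$, the exponential degree bound conjectured in the conclusion of [BH21].

**Theorem 9.1.** *For a program with $N$ subcommand occurrences and $n$ variables, $d_{\max}\le(N+2)^{2nN}$.*

*Proof. Levels.* Start the program from $z\mathbf 1$, and let $C$ be an occurrence of a subcommand. Take the logarithm to base $z$ of the largest value that $X_i$ can hold on entry to $C$. Let $\alpha_C(i)\in[1,\infty]$ be its limit superior as $z\to\infty$. Define $\beta_C(i)$ in the same way on exit from $C$.

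Let $L$ be a loop with body $C$, and put $\gamma=\beta_L$. Clearly $\alpha_L\le\gamma$ and $\beta_C\le\gamma$. Replaying an execution from $2z\mathbf 1$ at least doubles all values, including loop bounds. So when the original execution leaves $L$, the replay has enough iterations left to imitate a second complete execution of $L$. This gives $\gamma\le\alpha_C$. By soundness, and since all values are at least $z$, it also gives

$$\gamma(j)+1\le\gamma(i)\quad\text{if }x_j\text{ occurs in a non-linear monomial of }p[i],\ p\in A(L).\tag{3}$$

*Weights.* Put $b=N+2$. There are at most $2nN$ distinct finite levels. Give the $r$-th smallest the weight $\omega=b^r$, and put $\omega(\infty)=\infty$. The $\alpha$-weight of a monomial is the sum of $\omega(\alpha(j))$ over its factors $x_j$, counted with multiplicity.

Call $p$ *$k$-good from $\alpha$ to $\beta$* if, for each $i$ with $\beta(i)$ finite:

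* the linear monomials of $p[i]$ have $\alpha$-weight at most $\omega(\beta(i))$, and
* its non-linear monomials have $\alpha$-weight at most $\frac kb\,\omega(\beta(i))$.

This property survives lowering $\alpha$ and raising $\beta$ or $k$. For $k\le b$ it is also preserved by products $pq$ whose intermediate levels agree. Indeed, substituting $p$ into a monomial of $q[i]$ does not increase its weight. A non-linear result comes either from a non-linear monomial of $q[i]$, or from a non-linear monomial of $p[j]$ where $x_j\le q[i]$.

*Induction.* We claim that if loops in $C$ are nested at most $h$ deep, where $h\le N$, then every $p\in A(C)$ is $(h+2)$-good from $\alpha_C$ to $\beta_C$. For assignments, an operand's level is at most that of the result, and is smaller by at least $1$ in a product. The cases of `skip`, choice and sequencing follow directly.

For a loop $L$ of depth $h$, all words over the MPs of the body are $(h+1)$-good from $\gamma$ to $\gamma$. Treat $\tau$ as an extra, unchanged variable of level $\gamma(\ell)$. Consider a monomial $\tau m$ in component $i$ of $\mathrm{gen}(v,D,i)$, with $\gamma(i)$ finite. By (3), each of its variables has weight at most $\frac1b\,\omega(\gamma(i))$. Since $m$ is a monomial of $v[i]$, its weight is at most $\frac{h+1}b\,\omega(\gamma(i))$, whether it is linear or not. So generalizations are $(h+2)$-good from $\gamma$ to $\gamma$. Taking products and substituting $x_\ell$ for $\tau$ proves the claim.

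A polynomially bounded variable has a finite level at the end of the program. Its monomials therefore have weight, and hence degree, at most $b^{2nN}$. ∎

## 10. Related Work

The language is that of [BJK08]. The closest works are [BH20] and [BH21], and we know of no other proof of Theorem 3.2.

From [BH20] we take multi-polynomials, the parameter $\tau$, the idea of generalization, the use of Simon's theorem and the triangular form of idempotents. Theorem 4.3 is a variant of the main result of that paper.

Our interpreter is a streamlined version of the one in [BH21]. That paper introduced the single round of generalization, the isolation of increments by setting variables to zero, the Boolean matrices of linear data-flow, and non-deterministic addition. It also observed the convexity of the attainable exponents, and its completeness proof raises accumulators one at a time.

Our contribution is to take the interpreter's step, with exact coefficients, as the definition of the semantics, and to verify that semantics directly in Section 6. This removes abstract polynomials, iterative kernels, both closure algorithms and the equivalence proofs between the algorithms. It also removes the estimate of facet sizes and the reduction from multivariate to univariate bounds. The hardness proof is a routine use of Kozen's problem, in place of a simulation of Boolean programs.

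For linear updates, the description of polynomial growth by repeatable patterns is classical in automata theory. See Weber and Seidl [WS91], and Gallot, Lhote and Nguyễn [GLN26] for trees and for a survey. We do not use these results.

## 11. Conclusion

We have derived the PSPACE-completeness of tight bound analysis from one structural fact: the MPs in $A(C)$ are attainable, and finitely many of them bound every execution. With Theorem 9.1, the multivariate problem is PSPACE-complete without reference to the size of the output. We leave open whether the degree bound can be improved to $2^{O(|C|)}$.
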